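\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\RU}{\mathit{RUMD}}
\newcommand{\UM}{\mathit{UMD}}
\begin{document}

\title{Weak Hilbert spaces need not be UMD:\\ Walsh-Paley martingales with values in Tsirelson spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Let $\RU_n(Y)$ and $\RU_n^-(Y)$ be the best constants in the two inequalities which compare a $Y$-valued Walsh-Paley martingale of length $n$ with its transform by random signs. We show that both sequences are unbounded whenever $Y$ is an infinite-dimensional subspace of a quotient of a convexified Tsirelson space. In particular, a weak Hilbert space need not be UMD, and need not contain any infinite-dimensional UMD-subspace. For the 2-convexified Tsirelson space, $\log \RU_n$ has the order of the inverse Ackermann function $\alpha(n)$, and $\RU_n^-$ has the order $\alpha(n)^{1/2}$.

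\medskip
2020 Mathematics Subject Classification: 46B09, 46B07, 46B20, 60G46

\setcounter{section}{-1}
\section{Introduction}

A Banach space $X$ is a weak Hilbert space if, for some constant $C$, each finite-dimensional subspace $E$ contains a subspace of dimension at least $\frac12\dim E$ which is $C$-isomorphic to a Hilbert space and $C$-complemented in $X$. These spaces were introduced by Pisier \cite{P1}. They are superreflexive and have type $p$ and cotype $q$ for all $p<2<q$ (see \cite{P2} for a survey). The basic non-Hilbertian example is the 2-convexification $T^{(2)}$ of Tsirelson's space (\cite{FJ}, \cite{J}, \cite{CS}), which has type 2 and an unconditional basis. We ask whether weak Hilbert spaces are UMD-spaces. We know of no earlier answer, not even for $T^{(2)}$.

Several spaces close to Hilbert space are known to fail UMD. Bourgain \cite{Bou} found superreflexive lattices of this kind, and Qiu \cite{Q} obtained simpler ones by iterating $L_p(L_q)$. From Bourgain's lattices Geiss \cite{Ge}(Cor.5.4) derived a non-UMD space which is $p$-smoothable and $q$-convexifiable for all $p<2<q$. Kalton \cite{K} found a non-UMD twisted Hilbert space, and van Neerven \cite{N} showed that such a space can even fail Stein's inequality. These constructions give no control of the weak Hilbert constant, and the resulting spaces contain infinite-dimensional UMD-subspaces. In another direction, normalized weakly null sequences in UMD-spaces have unconditional subsequences \cite{HZ}(Cor.4.10), so Ferenczi's uniformly convex space \cite{Fe} has no such subspace. This obstruction is absent in spaces with an unconditional basis.

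Following Garling \cite{Ga} and Geiss \cite{Ge} we use random signs. Let $\RU_n(Y)$ and $\RU_n^-(Y)$ be the least constants $c^+$ and $c^-$ with
\[
\frac1{c^-}\|M_n\|_{L_2^Y}\le\Big(\E_\e\Big\|\sum_1^n\e_k\,dM_k\Big\|_{L_2^Y}^2\Big)^{1/2}\le c^+\|M_n\|_{L_2^Y}
\]
for all Walsh-Paley martingales with $M_0=0$. Both are dominated by the usual unconditional constant $\UM_n(Y)$. Let $T^{(p)}_\theta$ be the $p$-convexified Tsirelson space with parameter $\theta$, where $1\le p<\infty$ and $0<\theta<1$. For every infinite-dimensional subspace $Y$ of a quotient of $T_\theta^{(p)}$ we prove (see Theorem 4.2)
\[
\RU_n(Y)\to\infty\qquad\mbox{and}\qquad \RU_n^-(Y)\to\infty .
\]
Consequently (see Corollary 4.3)
\[
X \mbox{ is a weak Hilbert space}\quad\not\Longrightarrow\quad X\mbox{ has an infinite-dimensional UMD-subspace.}
\]
The divergence is extremely slow. With the inverse Ackermann function $\alpha(n)$ we obtain (see Theorem 5.4)
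\[
\tfrac1c\,(9/8)^{\alpha(n)/6}\le \RU_n(T^{(2)})\le \UM_n(T^{(2)})\le c\,2^{\alpha(n)/2},
\qquad \RU_n^-(T^{(2)})\asymp\alpha(n)^{1/2}.
\]

The method comes from \cite{Ge}. A path $\omega$ in the dyadic tree determines two families of intervals. Its ancestors have a common point, which yields a large functional depending on $\omega$ (\cite{Ge}, Lemma 4.1). Their siblings are pairwise disjoint (\cite{Ge}, Lemma 3.1). Moreover, a scalar function on the tree can be turned into a vector-valued martingale whose norm at every $\omega$ is a norm of that function (\cite{Ge}, Lemma 5.1).

In \cite{Ge} the common point is exploited through the summation operator, which is not available in a superreflexive space. We replace it by the admissibility condition in Tsirelson's norm. To each dyadic interval we attach a group of vectors. The size of the group is determined by the left endpoint and its position by the right endpoint. Then the ancestors can be normed together at the cost $\theta$, whereas the siblings cost $\theta^2$. An $L$-fold iteration transfers scalar martingales, normed with respect to a biased product measure, into $T_\theta^{(p)}$. The constants of this transfer do not depend on $L$ (see Lemma 4.1). Two further ideas are borrowed: the repeated averages of \cite{AA} and \cite{AD}, and the interlacing of filtrations from \cite{Q}.

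\section{Preliminaries}

The scalars are real. We equip $\Omega_n=\{-1,1\}^n$ with the uniform measure, and $\F_k$ is generated by the first $k$ coordinates. A Walsh-Paley martingale is a martingale $\{M_k\}_0^n$ for this filtration; we always assume $M_0=0$ and put $dM_k=M_k-M_{k-1}$. In the scalar case $SM=(\sum_k dM_k^2)^{1/2}$ is the square function. $\UM_n(Y)$ is the least $c$ with $\|\sum\e_kdM_k\|_{L_2^Y}\le c\|M_n\|_{L_2^Y}$ for all such martingales and all signs. The space $Y$ is UMD if and only if $\sup_n\UM_n(Y)<\infty$ (see \cite{Bu}). The three sequences $\UM_n$, $\RU_n$, $\RU_n^-$ are non-decreasing.

The unit vectors of $c_{00}$ are denoted by $e_i$. We write $x<y$ if $\max\supp x<\min\supp y$ and call such vectors successive. For $E\subset\mathbb N$, $Ex$ is the restriction of $x$ to $E$. Fix $0<\theta<1$. Let $W\subset c_{00}$ be the smallest set which contains $0$ and all $e_i$, and which contains
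\[
\theta(w_1+\dots+w_k)\quad\mbox{whenever}\quad w_1<\dots<w_k\mbox{ are non-zero members of $W$ and } k\le\min\supp w_1 .
\]
The members of $W$ have entries in $[0,1]$, and $W$ is closed under restrictions. Tsirelson's space $T=T_\theta$ and its convexification $X=T_\theta^{(p)}$, $1\le p<\infty$, are the completions of $c_{00}$ under
\[
\|x\|_T=\sup_{w\in W}\langle w,|x|\rangle\qquad\mbox{and}\qquad \|x\|=\big\||x|^p\big\|_T^{1/p}.
\]
These spaces are reflexive, and $\{e_i\}$ is a normalized 1-unconditional basis (\cite{FJ}, \cite{CS}). We write $T^{(2)}=T^{(2)}_{1/2}$.

\begin{lemma}
Let $E_1<\dots<E_r$ be non-empty finite intervals and $x\in X$. Then
$\big\|\sum_j\|E_jx\|e_j\big\|\le\|x\|$.
\end{lemma}

{\it Proof.} Choose non-zero $w_j\in W$ supported in $E_j$ with $\langle w_j,|x|^p\rangle=\|E_jx\|^p$. Since $\min E_j\ge j$, induction over the formation of $w$ shows that $\sum_jw(j)w_j\in W$ for each $w\in W$ supported in $\{1,\dots,r\}$. Hence $\sum_jw(j)\|E_jx\|^p\le\|x\|^p$. $\Box$

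\medskip
The next lemma is a gliding hump argument.

\begin{lemma}
Let $Y$ be an infinite-dimensional subspace of a quotient of $X$. Then there are a sequence $\{u_i\}\subset Y$ and a normalized block sequence $\{y_i\}\subset X$ such that
\begin{equation}\label{seq}
\tfrac19\Big\|\sum z_ie_i\Big\|\le\Big\|\sum z_iu_i\Big\|_Y\le9\Big\|\sum z_iy_i\Big\|\qquad\mbox{for all } z\in c_{00}.
\end{equation}
\end{lemma}

{\it Proof.} Let $Y\subset X/Z$ and let $Q$ be the quotient map. Take a normalized weakly null sequence $\{u_i\}$ in $Y$. Choose $x_i\in X$ with $Qx_i=u_i$ and $\|x_i\|\le2$, and $x_i^*\in Z^\perp$ with $\|x_i^*\|=x_i^*(x_i)=1$. Along a subsequence $x_i$ and $x_i^*$ converge weakly, with limits in $Z$ and $Z^\perp$. After subtracting the limits both sequences are weakly null, $Qx_i=u_i$, $1\le\|x_i\|\le4$, $\|x_i^*\|\le2$ and $x_i^*(x_i)\to1$. The basis is shrinking. So, passing to a further subsequence, we find finite intervals $E_1<E_2<\dots$ with
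\[
\|x_j-E_jx_j\|\le2^{-j-2},\quad\|x_j^*-E_jx_j^*\|\le2^{-j-2},\quad
x_j^*(x_j)\ge\tfrac12,\quad\sum_{i\ne j}|x_j^*(x_i)|\le2^{-j-2}.
\]
With $y_i=E_ix_i/\|E_ix_i\|$ we get $\|\sum z_iu_i\|_Y\le\|\sum z_ix_i\|\le(4+\frac14)\|\sum z_iy_i\|$.

Now let $Qx=\sum z_iu_i$. Then $x_j^*(x)=\sum_iz_ix_j^*(x_i)$, so that
\[
\tfrac12|z_j|\le2\|E_jx\|+2^{-j-2}(\|x\|+\|z\|_\infty).
\]
Lemma 1.1 gives $\frac12\|z\|\le2\|x\|+\frac14\|x\|+\frac14\|z\|$, that is, $\|z\|\le9\|x\|$. $\Box$

\section{Small sets}

In Sections 2 and 3 we fix a normalized block sequence $\{y_i\}\subset X$ and put $\phi(i)=\max\supp y_i$. This function is increasing and $\phi(i)\ge i$.

We use a variant of the Schreier families. Let $\A_{-1}=\{\emptyset\}$, and let $\A_0$ consist of the subsets of $\mathbb N$ with at most one element. For $q\ge0$ let $\A_{q+1}$ consist of $\emptyset$ and of all finite sets $A$ which can be covered by at most $2\phi(\min A)$ members of $\A_q$. These families increase with $q$ and are closed under taking subsets. For $0\le\mu\in c_{00}$ we set
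\[
[\mu]_q=\max_{A\in\A_q}\sum_{i\in A}\mu(i).
\]

\begin{lemma}
For $q\ge0$ and $z\in c_{00}$ we have
$\big\|\sum z_iy_i\big\|^p\le\theta^q\sum|z_i|^p+\big[\,|z|^p\big]_q$.
\end{lemma}

{\it Proof.} For $w\in W$ put $A_q(w)=\{i:\langle w,|y_i|^p\rangle>\theta^q\}$. Since $\langle w,|y_i|^p\rangle\le1$, it suffices to show $A_q(w)\in\A_q$. We use induction on $q$, starting from $A_0(w)=\emptyset$.

If $w$ is zero or a unit vector, then $A_{q+1}(w)$ has at most one element. Otherwise $w=\theta(w_1+\dots+w_k)$ as in the definition of $W$. Let $B$ be the set of those $i$ for which $\supp y_i$ meets the supports of at least two of the $w_j$. As both sequences are successive, $B$ has at most $k-1$ elements. Moreover
\[
A_{q+1}(w)\subset B\cup A_q(w_1)\cup\dots\cup A_q(w_k),
\]
and every $i\in A_{q+1}(w)$ satisfies $\phi(i)\ge\min\supp w\ge k$. Hence $A_{q+1}(w)\in\A_{q+1}$. $\Box$

\begin{lemma}
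Let $q\ge-1$ and let $\mu_1<\dots<\mu_k$ be probability vectors with
\[
[\mu_j]_q\le\frac1{2k\,\phi(\max\supp\mu_{j-1})}\qquad\mbox{for } j=2,\dots,k.
\]
Then $\big[\frac1k\sum_j\mu_j\big]_{q+1}\le\frac2k$.
\end{lemma}

{\it Proof.} The case $q=-1$ is clear. Let $q\ge0$ and $\emptyset\ne A\in\A_{q+1}$. We may assume that $A$ lies in the union of the supports, say $\min A\in\supp\mu_s$. Then $\mu_j(A)=0$ for $j<s$ and $\mu_s(A)\le1$. For $j>s$ we have $\mu_j(A)\le2\phi(\min A)[\mu_j]_q\le\frac1k$. $\Box$

\section{Dyadic schemes}

A {\it scheme of order $L\ge1$} over $\Omega_n$ consists of a finite set $J\subset\mathbb N$ and, for each $i\in J$, of
\begin{itemize}
\item a number $a_i>0$,
\item times $1\le t_1(i)<\dots<t_L(i)\le n$ and signs $\eta_1(i),\dots,\eta_L(i)$,
\item a set $R_i\in\F_{t_1(i)-1}$.
\end{itemize}
For $\omega\in\Omega_n$ and $\sigma\in\Omega_L$ we put
\[
\sigma^i(\omega)=\big(\eta_l(i)\,\omega_{t_l(i)}\big)_{l=1}^L,\qquad
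G(\sigma,\omega)=\{i\in J:\omega\in R_i,\ \sigma^i(\omega)=\sigma\},
\]
\[
\mu_{\sigma,\omega}=\sum_{i\in G(\sigma,\omega)}a_ie_i,\qquad
d(\sigma)=L+\#\{l:\sigma_l=-1\},\qquad
v_\omega=\sum_{\sigma\in\Omega_L}\theta^{d(\sigma)}1_{G(\sigma,\omega)}.
\]
For fixed $\omega$ the sets $G(\sigma,\omega)$ are pairwise disjoint. We regard $\Omega_0$ as a single point, the empty word. A scheme of order $0$ is given by $n=0$, a one-point set $J=\{i\}$, $a_i=1$ and $R_i=\Omega_0$. For it $d=0$ and $\mu_{\sigma,\omega}=v_\omega=e_i$.

The following lemma is the main step.

\begin{lemma}
For all $L\ge0$ and $m\ge1$ there is a scheme of order $L$ with $\min J\ge m$ and $n<\#J$ such that, for all $\omega\in\Omega_n$ and $\sigma\in\Omega_L$,\\
(1) $\mu_{\sigma,\omega}$ is a probability vector,\\
(2) $[\mu_{\sigma,\omega}]_{d(\sigma)-1}\le1/m$,\\
(3) $v_\omega$ is the sum of one or two successive members of $W$.
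\end{lemma}

{\it Proof.} We call $m$ the parameter of the scheme. For $L=0$ take $J=\{m\}$. Let $L\ge1$ and assume the lemma for $L-1$ and all parameters.

Put $h=2m$ and number the points of $\Omega_h$ lexicographically by $1,\dots,2^h$. For $1\le r\le h$ and signs $\tau_1,\dots,\tau_r$ let $I(\tau_1,\dots,\tau_r)$ be the set of the numbers of all points which begin with $\tau_1,\dots,\tau_r$. We call it a dyadic interval of generation $r$.

\smallskip
{\it The positions.} We choose schemes of order $L-1$, called blocks, one after another in $2^h$ stages. A counter $N$ has the initial value $m$; afterwards it is the largest index used so far. Let $N_j$ be its value at the beginning of stage $j$, and set
\[
k_j=4h\,\phi(N_j).
\]
In stage $j$ we treat in turn the dyadic intervals $I$ with $\max I=j$. There are at most $h$ of them. To $I$ we attach
\[
k(I)=k_{\min I}
\]
consecutive blocks. Each of them is chosen with the parameter
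\[
m'=3hk_j\,\phi(N),
\]
where $N$ is the current value of the counter.

Since $m'>N$, each block lies to the right of all earlier ones. Let $P_I$ be the union of the index sets of the blocks of $I$, and let $J=\bigcup_IP_I$. The sets $P_I$ are successive in the order of their construction, and $\min J\ge m$. The numbers $k_j$ increase with $j$, and
\begin{equation}\label{pos}
\min P_I\ge3hk_{\max I}.
\end{equation}

\smallskip
{\it The signs.} Every block $b$ gets its own string $\omega^b\in\Omega_{n_b}$ of signs, and we add $h$ new signs $\xi_1,\dots,\xi_h$. We arrange all of them in one string $\omega\in\Omega_n$ as follows. First come the strings of the blocks attached to intervals of generation 1, then $\xi_1$, then the strings of the blocks of generation 2, then $\xi_2$, and so on. There are more than $h$ blocks, so $n=h+\sum_bn_b<\#J$.

Let $i$ belong to a block $b$ of $I=I(\tau_1,\dots,\tau_r)$, and denote its data in that block by $a_i^b$ and $R_i^b$. We put
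\[
a_i=\frac{a_i^b}{h\,k(I)},\qquad
R_i=\{\omega:\ \xi_1=\tau_1,\dots,\xi_{r-1}=\tau_{r-1},\ \omega^b\in R_i^b\}.
\]
The first $L-1$ times and signs of $i$ are those from the block, with the times shifted to the position of $\omega^b$ in $\omega$. The time $t_L(i)$ is the position of $\xi_r$, and $\eta_L(i)=\tau_r$. The string $\omega^b$ comes after $\xi_1,\dots,\xi_{r-1}$ and before $\xi_r$. Therefore the times increase and $R_i\in\F_{t_1(i)-1}$. So we have a scheme of order $L$.

\smallskip
{\it Proof of (1).} Fix $\omega$ and write $\sigma=(\sigma',\sigma_L)$ with $\sigma'\in\Omega_{L-1}$. Put
\[
I_r^\pm=I(\xi_1,\dots,\xi_{r-1},\pm\xi_r),\qquad
\nu_I=\frac1{k(I)}\sum_{b\ {\rm of}\ I}\mu^b_{\sigma',\omega^b}.
\]
By construction
\begin{equation}\label{mu}
\mu_{(\sigma',\pm1),\omega}=\frac1h\sum_{r=1}^h\nu_{I_r^\pm}.
\end{equation}
This is an average of probability vectors.

\smallskip
{\it Proof of (2).} Let $d'=d(\sigma')$. The parameter of each block of $I$ is at least $2k(I)\phi(N)$, where $N$ is the counter just before that block is chosen. Hence the induction hypothesis and Lemma 2.2 give
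\[
[\nu_I]_{d'}\le2/k(I).
\]
If $\sigma_L=1$, then $d(\sigma)-1=d'$, and (\ref{mu}) yields $[\mu_{\sigma,\omega}]_{d'}\le2/k_1\le1/m$.

If $\sigma_L=-1$, then $d(\sigma)-1=d'+1$. The intervals $I_1^-,\dots,I_h^-$ are pairwise disjoint. Suppose that one of them, $I$, lies to the left of another one, $I'$. Then $P_I$ is completed before stage $\min I'$ begins. So $\nu_I<\nu_{I'}$ and $k(I')\ge4h\,\phi(\max P_I)$, which implies
\[
[\nu_{I'}]_{d'}\le\frac1{2h\,\phi(\max P_I)}.
\]
A second application of Lemma 2.2 gives $[\mu_{\sigma,\omega}]_{d'+1}\le2/h=1/m$.

\smallskip
{\it Proof of (3).} Let $j$ be the number of $(\xi_1,\dots,\xi_h)$; it is the common point of the intervals $I_r^+$. Write $v^b$ for the vector $v_{\omega^b}$ of the block $b$, and put $V_I=\theta\sum_{b\ {\rm of}\ I}v^b$. The last sum consists of at most $2k(I)$ successive members of $W$, so $V_I\in W$ by (\ref{pos}). We have $v_\omega=v'+v''$ with
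\[
v'=\theta\sum_{r:\ \max I_r^-<j}V_{I_r^-},\qquad
v''=\theta\Big(\sum_{r=1}^h\ \sum_{b\ {\rm of}\ I_r^+}v^b+\sum_{r:\ \min I_r^->j}V_{I_r^-}\Big).
\]
The sum defining $v'$ has at most $h$ terms, which are successive after reordering. By (\ref{pos}), $v'\in W$.

Since $\min I_r^+\le j$, we have $k(I_r^+)\le k_j$. So the bracket in $v''$ is a sum of at most $2hk_j+h\le3hk_j$ members of $W$, again successive after reordering. All intervals occurring there have right endpoint at least $j$. By (\ref{pos}) the support of $v''$ starts at $3hk_j$ or later, and therefore $v''\in W$.

Finally, $v'$ is supported in the stages before $j$, and $v''$ in the remaining ones. Thus $v'=0$ or $v'<v''$. $\Box$

\section{Random unconditional constants}

Let $\pi$ be the product probability on $\Omega_L$ under which each coordinate equals $1$ with probability $\frac1{1+\theta}$ and $-1$ with probability $\frac\theta{1+\theta}$. Then
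\[
\theta^{d(\sigma)}=(\theta+\theta^2)^L\,\pi(\sigma)\qquad\mbox{and}\qquad
\int\sigma_l\,d\pi=\rho:=\frac{1-\theta}{1+\theta}>0 .
\]
Martingales on $\Omega_L$ are still taken with respect to the uniform measure.

\begin{lemma}
Let $\{u_i\}\subset Y$ and $\{y_i\}\subset X$ satisfy (\ref{seq}). Let $L\ge1$ and $m\ge\theta^{-2L}L^{p/2}$, and let $n$ belong to the scheme from Lemma 3.1. Then for each scalar Walsh-Paley martingale $\{F_l\}_0^L$ there is a Walsh-Paley martingale $\{M_k\}_0^n$ with values in $Y$ such that, for all $\omega\in\Omega_n$,
\[
\frac1c\|F_L\|_{L_p(\pi)}\le\|M_n(\omega)\|\le c\|F_L\|_{L_p(\pi)},
\]
\[
\frac1c\|SF\|_{L_p(\pi)}\le\Big(\E_\e\Big\|\sum_1^n\e_kdM_k(\omega)\Big\|^2\Big)^{1/2}\le c\|SF\|_{L_p(\pi)}.
\]
The constant $c$ depends on $p$ and $\theta$ only.
\end{lemma}

{\it Proof.} Put $\lambda=(\theta+\theta^2)^{-L/p}$. Fix $\omega$ and scalars $z_i$, and consider
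\[
x=\sum_{i:\ \omega\in R_i}a_i^{1/p}z_iu_i,\qquad
\Sigma(z)=\sum_\sigma\theta^{d(\sigma)}\sum_{i\in G(\sigma,\omega)}a_i|z_i|^p .
\]
The left half of (\ref{seq}) and Lemma 3.1(3) give a lower estimate for $\|x\|$. For an upper estimate we use the right half of (\ref{seq}) and the triangle inequality in $T$. On each set $G(\sigma,\omega)$ we then apply Lemma 2.1 with $q=d(\sigma)-1$, together with Lemma 3.1(2). This yields
\begin{equation}\label{two}
\frac{\Sigma(z)}{2\cdot9^p}\le\|x\|^p\le9^p\Big(\frac{\Sigma(z)}\theta+\frac1m\sum_\sigma\max_{i\in G(\sigma,\omega)}|z_i|^p\Big).
\end{equation}
We define
\[
M_n(\omega)=\lambda\sum_{i\in J}a_i^{1/p}\,1_{R_i}(\omega)\,F_L(\sigma^i(\omega))\,u_i,\qquad M_k=\E(M_n|\F_k).
\]
The function $1_{R_i}\,dF_l(\sigma^i)$ is the product of $\omega_{t_l(i)}$ and an $\F_{t_l(i)-1}$-measurable function. Hence $M_0=0$ and
\[
\sum_{k=1}^n\e_kdM_k(\omega)=\lambda\sum_{i\in J}a_i^{1/p}\,1_{R_i}(\omega)\Big(\sum_{l=1}^L\e_{t_l(i)}\,dF_l(\sigma^i(\omega))\Big)u_i .
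\]

First take $z_i=F_L(\sigma)$ for $i\in G(\sigma,\omega)$. By Lemma 3.1(1), $\lambda^p\Sigma(z)=\|F_L\|_{L_p(\pi)}^p$. Since $1/m\le\theta^{2L}\le\theta^{d(\sigma)}$, the first assertion follows from (\ref{two}).

Next take $z_i=\sum_l\e_{t_l(i)}dF_l(\sigma)$ for $i\in G(\sigma,\omega)$. The times $t_l(i)$ are distinct. So Khintchine's inequality shows that $\lambda^p\,\E_\e\Sigma(z)$ is equivalent to $\|SF\|^p_{L_p(\pi)}$, with constants depending on $p$ only. Moreover $|z_i|\le L^{1/2}SF(\sigma)$, so that $\frac1m|z_i|^p\le\theta^{d(\sigma)}SF(\sigma)^p$. Averaging (\ref{two}) over $\e$ proves the second assertion with the $p$-th moment in place of the second one. Kahane's inequality completes the proof. $\Box$

\begin{theorem}
Let $0<\theta<1$ and $1\le p<\infty$, and let $Y$ be an infinite-dimensional subspace of a quotient of $T_\theta^{(p)}$. Then
\[
\RU_n(Y)\to\infty\qquad\mbox{and}\qquad\RU_n^-(Y)\to\infty .
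\]
\end{theorem}

{\it Proof.} We choose $\{u_i\}$ and $\{y_i\}$ by Lemma 1.2. For $L\ge1$ let $n$ be as in Lemma 4.1.

The derivative of $t\mapsto\int|1-t\sigma_1|^pd\pi$ at $0$ is $-p\rho<0$. So there is a $t\in(0,1)$, independent of $L$, with $\kappa:=\|1-t\sigma_1\|_{L_p(\pi)}<1$. Consider
\[
F_L(\sigma)=\sigma_1\prod_{l=2}^L(1-t\sigma_l).
\]
Then $dF_1=\sigma_1$, so $SF\ge1$, while $\|F_L\|_{L_p(\pi)}=\kappa^{L-1}$. Lemma 4.1 gives
\begin{equation}\label{plus}
\RU_n(Y)\ge c^{-2}\kappa^{-(L-1)}.
\end{equation}
Now consider $F_L(\sigma)=\sigma_1+\dots+\sigma_L$. Here $SF=L^{1/2}$ and $\|F_L\|_{L_p(\pi)}\ge\int F_L\,d\pi=\rho L$. Hence
\begin{equation}\label{minus}
\RU_n^-(Y)\ge c^{-2}\rho\,L^{1/2}.
\end{equation}
Since $L$ is arbitrary and both sequences are non-decreasing, the theorem follows. $\Box$

\begin{cor}
There is a weak Hilbert space $X$ of type 2 with an unconditional basis such that no infinite-dimensional subspace of a quotient of $X$, or of $X^*$, is a UMD-space. One can take $X=T^{(2)}$.
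\end{cor}

{\it Proof.} $T^{(2)}$ is a weak Hilbert space of type 2 (\cite{J}, \cite{P2}(Ch.13)), and Theorem 4.2 applies to it. The dual of a subspace of a quotient of $X^*$ is a subspace of a quotient of $X$, and the UMD property passes to duals. $\Box$

\medskip
{\it Remark.} For $p=1$ only the assertion on $\RU_n^-$ is of interest. It says that the lower random inequality, which holds in $\ell_1$ (see \cite{Ga}), fails in every infinite-dimensional subspace of Tsirelson's space.

\section{The rate of growth}

From now on $\theta=\frac12$ and $p=2$. Writing $g^{(r)}$ for the $r$-th iterate of $g$, we define
\[
g_0(i)=i+1,\qquad g_{k+1}(i)=g_k^{(i)}(i),\qquad
\alpha(n)=\min\{k\ge2:g_k(2)\ge n\}.
\]
Then $g_1(i)=2i$ and $g_2(i)=2^ii$, and $g_k(i)$ is non-decreasing in both variables. We have $g_{k+1}(2)=g_k(g_k(2))$, whence $g_k(2)\ge2^k$ and $\alpha(2^n)\le\alpha(n)+1$. For $i\ge2$,
\begin{equation}\label{g3}
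g_3(i)\ge g_2(g_2(i))\ge4i\cdot16^i\ge\max\{48i^4,\,2\cdot4^i\}.
\end{equation}
The connection between this hierarchy and Tsirelson's space is due to Bellenot \cite{Be}; see also \cite{JN}. We begin with the length of our martingales.

\begin{lemma}
Let $y_i=e_i$ and $m\ge2$. Then the scheme constructed in Lemma 3.1 satisfies $n\le\max J\le g_{3L+3}(m)$.
\end{lemma}

{\it Proof.} The first inequality follows from $n<\#J$. The second one is clear for $L=0$. Let $L\ge1$ and $s=3L$, so that the bound for the order $L-1$ is $g_s$.

Here $\phi(i)=i$ and $h=2m\le2N$. Thus a block is chosen with a parameter $m'=12h^2N_jN\le48N^4\le g_s(N)$, and it raises the counter from $N$ to at most $g_s^{(2)}(N)$. Stage $j$ has at most $hk_j\le16N_j^3$ blocks. By (\ref{g3}), the counter at its end is at most
\[
g_s^{(32N_j^3)}(N_j)\le g_{s+1}(32N_j^3)\le g_{s+1}^{(2)}(N_j).
\]
There are $4^m$ stages, so that
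\[
\max J\le g_{s+1}^{(2\cdot4^m)}(m)\le g_{s+2}(2\cdot4^m)\le g_{s+2}^{(2)}(m)\le g_{s+3}(m).\quad\Box
\]

For the upper estimates we use the theorem of Casazza and Odell that $T$ coincides with the modified Tsirelson space (\cite{CO}, \cite{CS}(Ch.V)). We need it in the following form. There is a constant $C_0$ such that
\begin{equation}\label{mod}
\sum_{j=1}^N\|B_jx\|_T\le C_0\|x\|_T
\end{equation}
for all $x\in T$, all $N$, and all pairwise disjoint sets $B_1,\dots,B_N\subset[N,\infty)$.

\begin{lemma}
For $x_1,\dots,x_N\in c_{00}$ there are non-negative $v_1,\dots,v_N\in c_{00}$ such that, for all $j$ and $j'$,\\
(1) $\|x_j\|_T\le\langle v_j,|x_j|\rangle$,\\
(2) $\langle v_j,|x|\rangle\le(C_0+3)\|x\|_T$ for all $x\in T$,\\
(3) $v_j\le2^{\alpha(N)}v_{j'}$.
\end{lemma}

{\it Proof.} Let $k=\alpha(N)$ and choose $w_j\in W$ with $\langle w_j,|x_j|\rangle=\|x_j\|_T$. Put
\[
v_j(i)=\max\{w_j(i),2^{-k}\}\quad\mbox{for } i<N,\qquad
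v_j(i)=\max_{j'}w_{j'}(i)\quad\mbox{for } i\ge N.
\]
Then (1) and (3) are clear.

The interval $[i,g_{r+1}(i))$ is the union of $i$ successive intervals of the form $[i',g_r(i'))$. By induction, $2^{-r}1_{[i,g_r(i))}\in W$ for all $r$ and $i$. On $[1,N)$ the vector $v_j$ is therefore dominated by $w_j+e_1+2^{-k}1_{[2,g_k(2))}$, a sum of three members of $W$. The set $[N,\infty)$ splits into sets $B_1,\dots,B_N$ with $v_j=w_{j'}$ on $B_{j'}$. Now (\ref{mod}) gives (2). $\Box$

\medskip
The next estimate is a special case of known weighted inequalities for the dyadic square function (cf.\ \cite{W}). We include a short proof.

\begin{lemma}
Let $\Lambda\ge1$, let $v:\Omega_n\to[e^{-\Lambda},1]$, and let $\{f_k\}_0^n$ be a scalar Walsh-Paley martingale. Then $\E(f_n^2v)\le18\Lambda\,\E((Sf)^2v)$.
\end{lemma}

{\it Proof.} On $[e^{-\Lambda},1]$ the function $b(t)=t(1-\Lambda^{-1}\log t)$ satisfies $t\le b(t)\le2t$, $|b'|\le2$ and $b''(t)=-1/(\Lambda t)$. Put $v_k=\E(v|\F_k)$. On an atom of $\F_{k-1}$ write $f_k=x\pm y$ and $v_k=t\pm s$, where $|s|<t$. There
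\[
\E\big(f_k^2b(v_k)\,\big|\,\F_{k-1}\big)-x^2b(t)\le-\frac{x^2s^2}{4\Lambda t}+4|xys|+2ty^2\le18\Lambda\,ty^2 .
\]
We take expectations and sum over $k$. Since $df_k^2$ is $\F_{k-1}$-measurable, $\E(v_{k-1}df_k^2)=\E(v\,df_k^2)$, and the assertion follows. $\Box$

\begin{theorem}
There is an absolute constant $c>0$ such that, for $n=1,2,\dots$,\\
(1) $\frac1c\,(9/8)^{\alpha(n)/6}\le\RU_n(T^{(2)})\le\UM_n(T^{(2)})\le c\,2^{\alpha(n)/2}$,\\
(2) $\frac1c\,\alpha(n)^{1/2}\le\RU_n^-(T^{(2)})\le c\,\alpha(n)^{1/2}$.
\end{theorem}

{\it Proof.} We start with the lower estimates. All the constants are at least 1, so we may assume $\alpha(n)\ge8$. Let $L=\lfloor(\alpha(n)-5)/3\rfloor$, and use Lemma 4.1 with $u_i=y_i=e_i$ and $m=8^L$. By Lemma 5.1 the resulting martingales have length at most
\[
g_{3L+3}(8^L)\le g_{3L+3}(g_{3L+3}(2))=g_{3L+4}(2)<n .
\]
Here $\rho=\frac13$, and the choice $t=\frac13$ gives $\kappa^2=1-2t\rho+t^2=\frac89$. So (\ref{plus}) and (\ref{minus}) yield the lower estimates in (1) and (2).

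For the upper estimates let $\{M_k\}_0^n$ be a Walsh-Paley martingale in $T^{(2)}$. By approximation we may assume that its values are finitely supported. Put $\Lambda=\alpha(2^n)\le\alpha(n)+1$ and $M^\e=\sum\e_kdM_k$. Squares of vectors are taken coordinatewise.

Fix $\e$ and apply Lemma 5.2 to the $2^n$ vectors $M^\e(\omega)^2$. This gives weights $v_\omega$; let $v=\min_\omega v_\omega$. Orthogonality in each coordinate implies
\[
\E\|M^\e\|^2\le2^\Lambda\,\E\langle v,(M^\e)^2\rangle=2^\Lambda\,\E\langle v,M_n^2\rangle\le(C_0+3)\,2^\Lambda\,\E\|M_n\|^2 .
\]
This proves (1).

Now apply Lemma 5.2 to the vectors $M_n(\omega)^2$. For each coordinate $i$, the function $\omega\mapsto v_\omega(i)$ either vanishes identically or is a multiple of a function with values in $[2^{-\Lambda},1]$. Using Lemma 5.3 in each coordinate we get
\begin{align*}
\E\|M_n\|^2\le\E_\omega\langle v_\omega,M_n(\omega)^2\rangle
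&\le18\Lambda\,\E_\omega\Big\langle v_\omega,\sum_kdM_k(\omega)^2\Big\rangle\\
&=18\Lambda\,\E_{\omega,\e}\langle v_\omega,M^\e(\omega)^2\rangle
\le18(C_0+3)\Lambda\,\E_{\omega,\e}\|M^\e(\omega)\|^2 .
\end{align*}
This proves (2). $\Box$

\medskip
{\it Remark.} Theorem 5.4(1) determines $\log\RU_n(T^{(2)})$ and $\log\UM_n(T^{(2)})$ up to constant factors for large $n$. We do not know the exact bases of the exponentials.

\begin{thebibliography}{99}

\bibitem{AA} D.E. Alspach and S.A. Argyros, Complexity of weakly null sequences, Dissertationes Math. 321 (1992).

\bibitem{AD} S.A. Argyros and I. Deliyanni, Examples of asymptotic $\ell_1$ Banach spaces, Trans. Amer. Math. Soc. 349 (1997), 973--995.

\bibitem{Be} S.F. Bellenot, The Banach space $T$ and the fast growing hierarchy from logic, Israel J. Math. 47 (1984), 305--313.

\bibitem{Bou} J. Bourgain, Some remarks on Banach spaces in which martingale difference sequences are unconditional, Ark. Mat. 21 (1983), 163--168.

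\bibitem{Bu} D.L. Burkholder, Martingales and Fourier analysis in Banach spaces, Lecture Notes in Math. 1206 (1986), 61--108.

\bibitem{CO} P.G. Casazza and E. Odell, Tsirelson's space and minimal subspaces, Longhorn Notes, University of Texas, 1982--83.

\bibitem{CS} P.G. Casazza and T.J. Shura, Tsirelson's space, Lecture Notes in Math. 1363, Springer 1989.

\bibitem{Fe} V. Ferenczi, A uniformly convex hereditarily indecomposable Banach space, Israel J. Math. 102 (1997), 199--225.

\bibitem{FJ} T. Figiel and W.B. Johnson, A uniformly convex Banach space which contains no $\ell_p$, Compositio Math. 29 (1974), 179--190.

\bibitem{Ga} D.J.H. Garling, Random martingale transform inequalities, Probability in Banach spaces 6, Birkh\"auser 1990.

\bibitem{Ge} S. Geiss, Lower estimates of random unconditional constants of Walsh-Paley martingales with values in Banach spaces, arXiv preprint, 1992.

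\bibitem{HZ} J. Huang and Y. Zhu, Martingale transforms and subsequence estimates in noncommutative $L_p$-spaces, arXiv:2610.18008.

\bibitem{J} W.B. Johnson, Banach spaces all of whose subspaces have the approximation property, Special topics of applied mathematics, North-Holland 1980, 15--26.

\bibitem{JN} W.B. Johnson and A. Naor, The Johnson-Lindenstrauss lemma almost characterizes Hilbert space, but not quite, Discrete Comput. Geom. 43 (2010), 542--553.

\bibitem{K} N.J. Kalton, Differentials of complex interpolation processes for K\"othe function spaces, Trans. Amer. Math. Soc. 333 (1992), 479--529.

\bibitem{N} J. van Neerven, Bourgain's vector-valued Stein inequality implies superreflexivity, arXiv:2611.21025.

\bibitem{P1} G. Pisier, Weak Hilbert spaces, Proc. London Math. Soc. 56 (1988), 547--579.

\bibitem{P2} G. Pisier, The volume of convex bodies and Banach space geometry, Cambridge University Press 1989.

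\bibitem{Q} Y. Qiu, On the UMD constants for a class of iterated $L_p(L_q)$ spaces, J. Funct. Anal. 263 (2012), 2409--2429.

\bibitem{W} M. Wilson, Weighted Littlewood-Paley theory and exponential-square integrability, Lecture Notes in Math. 1924, Springer 2008.

\end{thebibliography}
\end{document}
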